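\documentclass[12pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{note}{Note}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Polygons with five-fold symmetry do not tile the plane periodically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A tile has $n$-fold symmetry if some rotation through $2\pi/n$ maps it onto itself. A problem of Danzer, Gr\"unbaum and Shephard, with roots in the work of Kepler, asks whether all tiles of a plane tiling can have five-fold symmetry. We settle the periodic case for tiles with piecewise smooth boundaries: no such tiling exists, however many shapes are used, and even if the tiles may be disconnected. More generally, in this class a periodic tiling by tiles with $n$-fold symmetry exists exactly when $n\in\{1,2,3,4,6,8,12\}$. The obstruction is an invariant of Dehn type, built from an automorphism of the complex field.

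\emph{Mathematics Subject Classification (2020):} 52C20, 52B45, 05B45, 51M20

\emph{Keywords:} five-fold symmetry; periodic tiling; crystallographic restriction; Dehn invariant; signed tiling
\end{abstract}

\section{Introduction}

Suppose that we wish to tile the plane using only figures with five-fold rotational symmetry, such as regular pentagons, pentagrams and regular decagons. It is easy to assemble large patches from such figures. Kepler \cite{kepler} drew several of them in 1619, but in the best known one he had to admit pairs of fused decagons, which do not have the required symmetry (see \cite[Section 2.5]{gs}). In 1982, Danzer, Gr\"unbaum and Shephard \cite{dgs} asked whether such defects can be avoided, that is, whether the plane can be tiled by topological discs of bounded diameter, each having five-fold symmetry. The question is known as the \emph{five-fold tiling problem}. It is included in the collection \cite{cfg}, and Kaplan \cite{kaplan} surveys a number of attempts to solve it.

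The symmetries of a tiling as a whole are much better understood. A tiling can have a center of rotation of any order, even if its tiles are congruent convex pentagons \cite{klaassen}, or if it is a rhombic substitution tiling \cite{kr}. A periodic tiling, by the crystallographic restriction, admits only rotations of orders $1$, $2$, $3$, $4$ and $6$. Neither fact answers the question above. Penrose's pentagonal tilings \cite{penrose}, for example, contain rhombi and ``boats'' along with pentagons and stars. In the other direction, a symmetry of a tile need not extend to the tiling, so the crystallographic restriction does not apply to it; regular pentagons do occur in periodic tilings. As far as we know, periodic solutions of the five-fold tiling problem have not previously been excluded, even for polygons.

Here we exclude them for all tiles with piecewise smooth boundaries. The tiles may have any number of shapes and sizes, they need not be connected, and they need not meet edge-to-edge. In fact, we determine the crystallographic restriction for such tiles completely: in every periodic tiling, some tile has a rotation group of order
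\[
1,\ 2,\ 3,\ 4,\ 6,\ 8\ \text{ or }\ 12,
\]
and for each $n$ in this list there is a periodic tiling in which all tiles have $n$-fold symmetry. For $n=8$ and $n=12$, our construction allows disconnected tiles. We do not decide the five-fold tiling problem for nonperiodic tilings by discs, nor for tiles whose boundaries are not piecewise smooth. Our result does show that a finite set of polygons that solves the problem would have to be an aperiodic set.

The obstruction belongs to the family of additive invariants going back to Dehn \cite{dehn} and to Hadwiger and Glur \cite{hg}, and it uses Laczkovich's idea \cite{lacz} of applying a field automorphism to the coordinates of a tiling. We multiply the vector of each side by a conjugate of the quantity that locates the line of that side. The sum of these products vanishes on every symmetric polygon, wherever its center lies. For a periodic tiling, this forces the automorphism to fix the ratio of the two periods, and two suitable automorphisms force this ratio to be real. For the orders $8$ and $12$ we borrow a plan from design theory: we first allow tiles with negative weights, as in \cite{gj,wilson}, and then remove them by local exchanges, as in \cite{keevash}.

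The definitions are collected in Section \ref{s2}. Section \ref{s3} replaces curved boundaries by polygonal ones, and Section \ref{s4} introduces the invariant. The two exceptional orders are treated in Section \ref{s5}. In Section \ref{s6} we deduce the main theorem and show that it fails without periodicity.

\section{Preliminaries}\label{s2}

We identify the plane with $\C$. A \emph{tile} is a nonempty compact set equal to the closure of its interior. A \emph{tiling} is a locally finite family of tiles that cover the plane and have pairwise disjoint interiors. It is \emph{periodic} if it is invariant under translations by a lattice $\Lambda=\Z a+\Z b$, where $b/a\notin\R$. It is \emph{piecewise smooth} if the union of the boundaries of its tiles is a locally finite plane graph whose edges are regular $C^1$ arcs, up to and including their endpoints. Each edge then separates two different tiles, and no other tile contains an interior point of that edge. In the periodic case we take the set of vertices to be $\Lambda$-invariant. A \emph{polygonal set} is a finite union of triangles; every tiling by polygonal sets is piecewise smooth.

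A \emph{chain} is a finite integer combination of oriented segments $[p,q]$, subject to the relations $[p,q]+[q,r]=[p,r]$ for collinear $p,q,r$. It is \emph{closed} if its boundary is zero, and the \emph{area} of a closed chain $C$ is
\[
A(C)=\frac1{2i}\int_C\bar z\,dz.
\]
By Green's formula, the same integral over the positively oriented boundary of a tile of a piecewise smooth tiling gives the area of that tile. A chain \emph{cancels modulo $\Lambda$} if it is a sum of chains of the form $[p+\lambda,q+\lambda]-[p,q]$ with $\lambda\in\Lambda$.

We shall use the following standard fact. If $k$ is coprime to $N$, then there is a field automorphism of $\C$ that raises every $N$th root of unity to the power $k$; it is obtained by extending the corresponding automorphism of the cyclotomic field.

\section{From curves to segments}\label{s3}

Replacing every edge of a tiling by its chord would usually destroy the symmetry of the tiles, since a rotation of a tile may carry a vertex to an interior point of an edge. Adding this point as a new vertex then disturbs the neighboring tile, and the process need not stop. The next lemma shows that it can go on forever only along straight segments. The argument is an elementary form of Imanishi's decomposition of a system of partial isometries (see \cite{glp}).

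\begin{lemma}\label{l31}
Let $T_1,\dots,T_m$ represent the tiles of a periodic piecewise smooth tiling modulo its lattice $\Lambda$, and let $T_j$ be invariant under a rotation $\rho_j$ of finite order. Then there are closed chains $C_1,\dots,C_m$ such that $\rho_jC_j=C_j$ for every $j$, and such that $C_1+\dots+C_m$ cancels modulo $\Lambda$ and has positive area.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the graph of the tiling and $V$ its set of vertices. To each tile $T=T_j+\lambda$ we assign the rotation $\rho_T$ obtained by conjugating $\rho_j$ with the translation by $\lambda$. Consider the equivalence relation on $\Gamma$ generated by $x\sim x+\lambda$ for $\lambda\in\Lambda$, and by $x\sim\rho_T(x)$ for $x\in\partial T$. Let $Y$ be the set of points equivalent to a vertex, and let $Z$ be its closure. The components of $\Gamma\setminus Z$ are open subarcs of edges; we call them \emph{gaps}.

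A point of $Z\cap\partial T$ is either a vertex or a limit of points of $Y$ lying on an edge of $T$. Hence $Z\cap\partial T$ is the closure of $Y\cap\partial T$, and so it is invariant under $\rho_T$. It follows that $\rho_T$ permutes the gaps contained in $\partial T$, and our relation induces an equivalence relation on gaps. Equivalent gaps have equal lengths, and $\Gamma/\Lambda$ has finite length, so every class of gaps is finite modulo $\Lambda$.

We claim that every class contains a gap with an endpoint in $V$. Suppose that some class does not, and let $p$ be an endpoint of one of its gaps. If $x\in\partial T$ is an endpoint of a gap $J$ of this class, then $x$ is an interior point of the edge containing $J$. Thus $J\subset\partial T$, and $\rho_T^{\pm1}(x)$ are again endpoints of gaps of the class. Consequently, the set $X$ of points equivalent to $p$ is disjoint from $V$ and finite modulo $\Lambda$. Choose $\varepsilon>0$ smaller than the distance from $X$ to $V$, measured along $\Gamma$, and consider the open arcs of length $2\varepsilon$ centered at the points of $X$. If one of these arcs meets $\partial T$, then it lies in $\partial T$, and $\rho_T^{\pm1}$ map it onto arcs of the same kind. Their union is therefore a union of equivalence classes. It contains no vertex, so it is a neighborhood of $p$ in $\Gamma$ that misses $Y$. This contradicts $p\in Z$ and proves the claim.

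Only finitely many gaps end at each vertex, so there are finitely many gaps modulo $\Lambda$. Hence $Z$ meets every edge in finitely many points and closed arcs. Take a point of $Y\setminus V$, and follow a sequence of generating equivalences from it until a vertex is first reached. We see that the tangent at this point is obtained from the tangent of an edge at a vertex by a product of the linear parts of the rotations $\rho_j$. This leaves finitely many possible directions. On an arc contained in $Z$ and in an edge, the set $Y$ is dense and the tangent is continuous, so the arc is a segment.

Orient $\partial T_j$ so that $T_j$ lies on the left, and let $C_j$ be obtained from it by replacing each gap by its chord. This is a closed chain invariant under $\rho_j$. Modulo $\Lambda$, every edge occurs exactly twice in $\partial T_1+\dots+\partial T_m$, with opposite orientations, so $C_1+\dots+C_m$ cancels modulo $\Lambda$. Replacing an oriented gap by its chord changes the area by an amount that is invariant under translations and changes sign with the orientation. These amounts cancel in pairs, and so the area of $C_1+\dots+C_m$ is the total area of the tiles $T_j$.
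\end{proof}

The chains $C_j$ may cross themselves and each other, but this will not matter.

\section{An invariant of symmetric polygons}\label{s4}

Let $\sigma$ be a field automorphism of $\C$, let $n\geqslant3$, and put $\zeta=e^{2\pi i/n}$. Then $\sigma(\zeta)=\zeta^k$ for some $k$ coprime to $n$. We call $\sigma$ \emph{admissible for $n$} if $n$ divides neither $2k+1$ nor $2k+2$. In that case
\begin{equation}\label{e1}
\sum_{j=0}^{n-1}\zeta^{jr}=0\quad\text{for every } r\in\{1,\ k+1,\ 2k,\ 2k+1,\ 2k+2\},
\end{equation}
since none of these five numbers is divisible by $n$.

\begin{lemma}\label{l41}
Consider a periodic piecewise smooth tiling with lattice $\Lambda=\Z a+\Z b$, and let $\sigma$ be a field automorphism of $\C$. Suppose that every tile has $n$-fold symmetry for some $n\geqslant3$, possibly depending on the tile, for which $\sigma$ is admissible. Then $\sigma(b/a)=b/a$.
\end{lemma}

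\begin{proof}
For a segment $[p,q]$ with $p\ne q$, put $e=q-p$ and $d=e/\bar e$. The number $d$ depends only on the line through $p$ and $q$, and $z-d\bar z$ is constant on this line. Let $L,L'\colon\C\to\C$ be the $\R$-linear maps such that
\[
L(\lambda)=\sigma(\lambda),\qquad L'(\lambda)=\sigma(\bar\lambda)\qquad\text{for all }\lambda\in\Lambda,
\]
and write $L(z)=\alpha z+\beta\bar z$ and $L'(z)=\alpha'z+\beta'\bar z$. Define
\[
F[p,q]=e\,\sigma(p-d\bar p),\quad
G[p,q]=\int_p^qL(z)\,dz,\quad
H[p,q]=\sigma(d)\int_p^qL'(z)\,dz.
\]
These three functions are additive along each line, so they extend to homomorphisms on chains. If the segment is translated by $\lambda\in\Lambda$, they increase by
\[
e\,\sigma(\lambda)-e\,\sigma(d)\sigma(\bar\lambda),\qquad e\,\sigma(\lambda),\qquad e\,\sigma(d)\sigma(\bar\lambda),
\]
respectively. Hence $F-G+H$ vanishes on every chain that cancels modulo $\Lambda$.

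Now let $\sigma$ be admissible for $n$, and let $\rho(z)=c+\zeta(z-c)$. Write $p=c+v$ and $(p+q)/2=c+w$. The rotation $\rho^j$ multiplies $e$ by $\zeta^j$ and $d$ by $\zeta^{2j}$. Therefore
\begin{align*}
F(\rho^j[p,q])&=e\left(\zeta^j\sigma(c)-\zeta^{(2k+1)j}\sigma(d\bar c)+\zeta^{(k+1)j}\sigma(v-d\bar v)\right),\\
H(\rho^j[p,q])&=e\,\sigma(d)\left(\zeta^{(2k+1)j}L'(c)+\zeta^{(2k+2)j}\alpha'w+\zeta^{2kj}\beta'\bar w\right).
\end{align*}
By \eqref{e1}, both expressions sum to zero over $j=0,\dots,n-1$. If a chain $C$ is invariant under $\rho$, then $nC=\sum_j\rho^jC$, and so $F(C)=H(C)=0$.

Finally, let $C=C_1+\dots+C_m$ be given by Lemma \ref{l31}, applied to the rotations from the hypothesis. We have just seen that $F(C)=H(C)=0$. Since $C$ cancels modulo $\Lambda$, we also have $G(C)=0$. As $C$ is closed,
\[
0=G(C)=\alpha\int_Cz\,dz+\beta\int_C\bar z\,dz=2i\beta A(C).
\]
The area is positive, so $\beta=0$. Thus $\sigma(a)=\alpha a$ and $\sigma(b)=\alpha b$, and the lemma follows.
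\end{proof}

\begin{note}
Lemma \ref{l41} also restricts the tilings that do exist. Every automorphism fixing $\sqrt{-3}$ is admissible for $6$, and every automorphism fixing $i$ is admissible for $8$. Hence $b/a\in\Q(\sqrt{-3})$ if all tiles have six-fold symmetry, and $b/a\in\Q(i)$ if all tiles have eight-fold symmetry. This dictates the choice of lattices in the next section.
\end{note}

\section{Eight and twelve}\label{s5}

Throughout this section, $n\in\{8,12\}$ and $\zeta=e^{2\pi i/n}$, and functions that agree almost everywhere are identified. An \emph{orbit} is a function
\[
O=\sum_{j=0}^{n-1}\one_{c+\zeta^j(P+w)},
\]
where $c,w\in\C$ and $P$ is a polygonal set. We call $P$ the \emph{base} of $O$, the area of $P$ its \emph{size}, and $c+\zeta^j(P+w)$ its $j$th \emph{part}. Cutting the base into polygonal pieces splits an orbit into a sum of orbits. The indicator function of a polygonal set with $n$-fold symmetry is an orbit, as we see by cutting the set into sectors.

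Given \emph{parameters} $u_0,\dots,u_{n-1}\in\C$ and a set $S\subset\{0,\dots,n-1\}$, let $O_S$ be the orbit obtained by replacing $c$ by $c-\sum_{l\in S}\zeta^lu_l$ and $w$ by $w+\sum_{l\in S}u_l$. This translates the $j$th part by
\begin{equation}\label{e2}
\sum_{l\in S}(\zeta^j-\zeta^l)u_l.
\end{equation}
The $j$th part of $O_S$ does not depend on whether $j$ belongs to $S$. Consequently,
\begin{equation}\label{e3}
O=\sum_{S\ne\varnothing}(-1)^{|S|+1}O_S.
\end{equation}
The \emph{periodization} of a function over a lattice is the sum of its translates by the vectors of that lattice.

\begin{lemma}\label{l51}
There is an integer combination of orbits whose periodization over some lattice equals $1$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the group generated by the indicator functions of polygonal sets, and let $\mathcal Q$ be its quotient by the subgroup generated by the orbits. The translation $t_v$ by $v\in\C$ acts on both groups. Take $c=w=0$ and $u_l=v/(1-\zeta^l)$ for $l\ne0$. In the alternating sum of the orbits $O_S$ over $S\subset\{1,\dots,n-1\}$, all parts except the zeroth ones cancel, and what remains is $(1-t_v)^{n-1}\one_P$. Hence
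\begin{equation}\label{e4}
(t_v-1)^{n-1}=0\quad\text{on }\mathcal Q.
\end{equation}

The ring $\Z[\zeta^2]$ is a lattice with basis $1,\zeta^2$; let $\Pi$ be the parallelogram spanned by this basis. The pairs $(1,\zeta^2)$ and $(\zeta,\zeta^3)$ are bases of $\Q(\zeta)$ over $K=\Q(\zeta)\cap\R$, and they differ by a matrix of determinant $1$. We can thus pass from one to the other by finitely many steps, each adding a $K$-multiple of one basis vector, say $v$, to the other. The parallelograms before and after such a step are fundamental domains for $t_v$ in the same strip, so the difference of their indicator functions lies in $(t_v-1)\mathcal P$. This gives a finite sum
\[
\one_\Pi-\one_{\zeta\Pi}=\sum_v(t_v-1)h_v,\qquad v\in\Q(\zeta),\quad h_v\in\mathcal P.
\]
For a suitable positive integer $r$, each of these vectors has the form $v=x_v+y_v$, where $x_v\in\Lambda_0=r^{-1}\Z[\zeta^2]$ and $y_v\in\zeta\Lambda_0$. The function
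\[
f=\one_\Pi-\sum_v(t_{x_v}-1)h_v=\one_{\zeta\Pi}+\sum_v(t_{y_v}-1)t_{x_v}h_v
\]
has periodization $r^2$ over both $\Lambda_0$ and $\zeta\Lambda_0$. Multiplication by $\zeta$ interchanges these two lattices. Therefore, the sum $g$ of the $n$ rotated copies of $f$ about the origin has periodization $q=nr^2$ over $\Lambda_0$. Let $a,b$ be a basis of $\Lambda_0$, spanning a parallelogram $\Pi_0$. The function $q\one_{\Pi_0}-g$ has periodization zero, and cutting it along the translates of $\Pi_0$ shows that it lies in $(t_a-1)\mathcal P+(t_b-1)\mathcal P$. Since $g=0$ in $\mathcal Q$, we obtain
\begin{equation}\label{e5}
q\one_{\Pi_0}=(t_a-1)h_1+(t_b-1)h_2\quad\text{in }\mathcal Q
\end{equation}
for some $h_1,h_2\in\mathcal Q$.

To remove the factor $q$, put $N=q\cdot(n-1)!$. For $1\leqslant j\leqslant n-1$, the number $\binom Nj=\frac Nj\binom{N-1}{j-1}$ is divisible by $q$. By \eqref{e4}, on $\mathcal Q$ we have
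\[
1+t_v+\dots+t_v^{N-1}=\sum_{j=1}^{n-1}\binom Nj(t_v-1)^{j-1}=qU_v,
\]
where $U_v$ is a polynomial in $t_v$ with integer coefficients. Applying $qU_aU_b$ to \eqref{e5} yields
\[
\one_{N\Pi_0}=(t_{Na}-1)U_bh_1+(t_{Nb}-1)U_ah_2\quad\text{in }\mathcal Q.
\]
Lifted to $\mathcal P$, the difference of the two sides is an integer combination of orbits, and its periodization over $N\Lambda_0$ is $1$.
\end{proof}

Let $\Lambda$ be the lattice from Lemma \ref{l51}, and rescale so that the torus $\C/\Lambda$ has area $1$. For the rest of the section, orbits are periodized over $\Lambda$ and regarded as functions on this torus. Let $\mathcal B$ be the set of all finite sums of orbits. We know that $1$ is a difference of two members of $\mathcal B$, and we want to show that it belongs to $\mathcal B$.

A \emph{movable family} is a finite list of orbits with a common base, whose vectors $c$ and $w$ are complex affine functions of finitely many parameters, with the following property: the translation vectors $c+\zeta^jw$ of all the parts of all these orbits have nonzero and pairwise distinct linear parts. To \emph{place} such a family means to cut its base into finitely many polygonal cells and to choose values of the parameters for each cell separately.

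\begin{lemma}\label{l52}
For every positive integer $m$ there is $\varepsilon>0$ with the following property. Let $B\in\mathcal B$ satisfy $B\geqslant1$ outside a set of area at most $\varepsilon$. Suppose that we are given finitely many movable families, each with at most $m$ parts in all, whose bases have total area at most $\varepsilon$. Then they can be placed so that $B$ minus the sum of all the resulting orbits belongs to $\mathcal B$.
\end{lemma}

\begin{proof}
Put $\gamma=1/(10m)$. The \emph{$\delta$-core} of a regular $n$-gon consists of its points that are farther than $2\delta$ from its boundary and farther than $10\delta$ from its center. By filling almost all of a square with finitely many regular $n$-gons and enlarging the picture, we obtain a periodic packing of the plane by regular $n$-gons whose $1$-cores have density greater than $1-\gamma$. Let $D$ be the largest diameter of its members, and choose $\varepsilon\leqslant\gamma$ with $2mD^2\varepsilon\leqslant\gamma$.

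Scale this packing by a small factor $\delta$. From the base of each orbit of $B$, cut out the members of the packing that it contains. Their images in the parts of the orbit are regular $n$-gons, which we call \emph{beads}. Thus $B$ is the sum of a member of $\mathcal B$ and of the indicator functions of the beads. If $\delta$ is small enough, the $\delta$-cores of the beads cover the torus except for a set of area at most $2\gamma$. Cut the bases of the movable families by a square grid of mesh $\delta$. For small $\delta$ this gives at most $2\varepsilon/\delta^2$ cells; we mark a point in each of them.

We choose the parameters one cell at a time, so that the images of the marked points in all the parts lie in the $\delta$-cores of distinct beads. At any moment, the beads already used have total area at most $2mD^2\varepsilon\leqslant\gamma$. Take the parameters for the next cell uniformly at random from a large ball. As the radius grows, each image of the marked point, and each difference of two such images, becomes equidistributed on the torus. In the limit, the probability that some image misses the cores or lies in a used bead is at most $3m\gamma=3/10$, and the probability that two images are within $D\delta$ of each other is at most $\pi m^2D^2\delta^2$. Hence a suitable choice exists when $\delta$ is small.

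Consider one of the resulting orbits $O$, whose base is a cell $Q$, and let $W_j$ be the bead assigned to its $j$th part. Let $E$ be a regular $n$-gon of circumradius $2\delta$ centered at the marked point of $Q$, so that $Q\subset E$. The map that carries $Q$ to the $j$th part carries $E$ to a regular $n$-gon $E_j$, and $E_j\subset W_j$ after a translation by $\Lambda$. The $n$ rotated copies of $E_j$ about the center of $W_j$ are disjoint, because $20\sin(\pi/n)>4$. Therefore $W_j\setminus E_j$ consists of $n-1$ regular $n$-gons and one further set with $n$-fold symmetry, and so $\one_{W_j}-\one_{E_j}\in\mathcal B$. Moreover, $\sum_j\one_{E_j}-O$ is an orbit with base $\overline{E\setminus Q}$. Hence $\sum_j\one_{W_j}-O\in\mathcal B$. No bead is used twice, so the lemma follows by summation.
\end{proof}

\begin{lemma}\label{l53}
For $n=8$ and for $n=12$, there is a periodic tiling by polygonal sets with $n$-fold symmetry.
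\end{lemma}

\begin{proof}
It is enough to show that $1\in\mathcal B$. Indeed, the parts of the orbits in such a sum, together with their translates by $\Lambda$, tile the plane, and the union of the parts of each orbit has $n$-fold symmetry.

Let $\varepsilon$ be given by Lemma \ref{l52} for $m=n(n+1)2^n$. By Lemma \ref{l51}, we can write $1=B-M$, where $B,M\in\mathcal B$, and after cutting the bases we may assume that every orbit of $M$ has size at most $\varepsilon/n^2$. Let $O$ be one of these orbits, so that $B\geqslant1+O$. We show in two steps that $B-O\in\mathcal B$. The lemma then follows by induction on the number of orbits in $M$.

First, we provide each part of $O$ with orbits of its own. Since $B\geqslant O$, the parts of $O$ can be cut into finitely many polygonal pieces and matched, modulo $\Lambda$, with subsets of parts of the orbits of $B$, so that no portion of a part is used twice. Split each orbit of $B$ by cutting from its base the points used in at least one of its parts. We get $B=B_0+B_1$ with $B_0,B_1\in\mathcal B$, where the orbits of $B_0$ contain all the matched subsets and have total size at most $\varepsilon/n$. In particular, $B_1\geqslant1$ outside a set of area at most $\varepsilon$.

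Apply \eqref{e3} to each orbit $R$ of $B_0$. The terms with a negative sign are the $R_S$ with $S$ nonempty and of even size, and they form a movable family. Indeed, the linear form \eqref{e2} is nonzero for such $S$; its variables determine $S\setminus\{j\}$, any of its nonzero coefficients determines $j$, and parity then determines $S$. By Lemma \ref{l52}, these families can be placed and subtracted from $B_1$ without leaving $\mathcal B$. Among the positive terms are the orbits $R_{\{j\}}$, over the various cells, and their $j$th parts make up the $j$th part of $R$. We transfer the matched subsets to these orbits, each of which is then used in only one of its parts. Cutting the bases once more, we obtain
\[
O=\sum_sO^s,\qquad B=B_2+\sum_s\sum_{j=0}^{n-1}A^{s,j},\qquad B_2\in\mathcal B,
\]
where $O^s$ and $A^{s,j}$ are orbits, and the $j$th part of $O^s$ is a part of $A^{s,j}$. The orbits $A^{s,j}$ have total size at most $\varepsilon/n$, so $B_2\geqslant1$ outside a set of area at most $\varepsilon$.

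Second, we cancel $O^s$ against these orbits. Fix $s$, and write $X=O^s$ and $A^j=A^{s,j}$. An orbit is determined by one part and the center, so $A^j$ equals $X_{\{j\}}$ for one particular value $u_j^*$ of the $j$th parameter. Apply \eqref{e3} to $X$, with free parameters $u_0,\dots,u_{n-1}$. Then apply it to each term $X^j=X_{\{j\}}$, with new free parameters $v_{j,l}$ for $l\ne j$, and with $v_{j,j}=u_j^*-u_j$. This choice gives $X^j_{\{j\}}=A^j$. Hence
\[
X=\sum_jA^j+X^+-X^-,
\]
where $X^-\in\mathcal B$, and $X^+$ is the sum of the following orbits:
\begin{itemize}
\item[(a)] $X_S$, where $|S|$ is odd and at least $3$;
\item[(b)] $X^j_S$, where $|S|$ is odd and $S\ne\{j\}$.
\end{itemize}
These orbits form a movable family. In case (a), the linear form of the $h$th part involves at least two of the variables $u_l$, and it determines $h$ and $S$ as before. In case (b), the linear form of the $h$th part is
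\[
\sum_{l\in S\setminus\{h,j\}}(\zeta^h-\zeta^l)v_{j,l}+
\begin{cases}(\zeta^h-\zeta^j)u_j,&j\notin S,\\ 0,&j\in S.\end{cases}
\]
It involves at most one of the variables $u_l$, so it differs from the forms in case (a). It is nonzero: the sum is empty only if $S=\{h\}$ and $h\ne j$, and then the last term is nonzero. Any variable occurring in the form determines $j$, and its coefficient determines $h$. The set of occurring variables then determines $S\setminus\{h\}$, and parity determines $S$.

By Lemma \ref{l52}, these families, taken for all $s$, can be placed and subtracted from $B_2$ without leaving $\mathcal B$. Adding the corresponding terms $X^-$, we conclude that $B-O\in\mathcal B$.
\end{proof}

\section{The seven orders}\label{s6}

Two well-chosen automorphisms now dispose of all the remaining orders at once.

\begin{theorem}\label{main}
Every periodic piecewise smooth tiling of the plane contains a tile whose group of rotational symmetries has order $1$, $2$, $3$, $4$, $6$, $8$ or $12$. A periodic piecewise smooth tiling in which every tile has $n$-fold symmetry exists if and only if $n$ is one of these seven numbers. In particular, there is none for $n=5$.
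\end{theorem}

\begin{proof}
Suppose that a periodic piecewise smooth tiling, with lattice $\Z a+\Z b$, contains no such tile. The rotation group of a tile is a closed subgroup of the circle group, and the seven numbers are exactly the proper divisors of $24$. Hence every tile has $n$-fold symmetry for some $n$ that is equal to $9$, $16$, $24$ or a prime $p\geqslant5$. By periodicity, finitely many such primes suffice; let $N$ be $9$ times their product. Choose an integer $k$ with
\[
k\equiv-2\pmod N,\qquad k\equiv3\pmod{16},
\]
and let $\sigma$ be an automorphism of $\C$ that raises every $16N$th root of unity to the power $k$. The automorphism $\sigma'(z)=\overline{\sigma^{-1}(z)}$ raises these roots to a power $k'$ with $kk'\equiv-1\pmod{16N}$, that is,
\[
2k'\equiv1\pmod N,\qquad k'\equiv5\pmod{16}.
\]

Both automorphisms are admissible for all the orders in question. If $n$ is odd, then $2k+1$, $2k+2$, $2k'+1$ and $2k'+2$ are congruent modulo $n$ to $-3$, $-2$, $2$ and $3$, respectively, and $n\geqslant5$. If $n$ is $16$ or $24$, then it does not divide the odd numbers $2k+1$ and $2k'+1$. It does not divide $2k'+2$, which is congruent to $4$ modulo $8$. Nor does it divide $2k+2$, which is congruent to $8$ modulo $16$ and to $1$ modulo $3$.

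By Lemma \ref{l41}, the number $\tau=b/a$ is fixed by both $\sigma$ and $\sigma'$. Therefore $\tau=\sigma'(\tau)=\overline{\sigma^{-1}(\tau)}=\bar\tau$, which is impossible for a basis of a lattice. This proves the first assertion, and also the necessity in the second, since every divisor of one of the seven numbers is again one of them. For sufficiency, we use the tilings by squares and by regular hexagons when $n\in\{1,2,3,4,6\}$, and Lemma \ref{l53} when $n\in\{8,12\}$.
\end{proof}

Every triangle and every quadrilateral tiles the plane periodically, so the theorem has the following consequences.

\begin{corollary}
No triangle or quadrilateral can be dissected into finitely many polygons with five-fold symmetry. If a finite set of polygons with five-fold symmetry tiles the plane, then it is an aperiodic set.
\end{corollary}

We close by showing that periodicity cannot be weakened to a bound on the diameters. Thus a negative answer in the nonperiodic case would have to use some further hypothesis, such as the connectedness of the tiles.

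\begin{proposition}
For every $n\geqslant2$, there is a tiling of the plane by polygonal sets of bounded diameter, each having $n$-fold symmetry.
\end{proposition}

\begin{proof}
By reflection, it is enough to tile the upper half-plane. Put $\zeta=e^{2\pi i/n}$. For a unit square $Q=[x,x+1]\times[y,y+1]$, where $x,y\in\Z$ and $y\geqslant0$, and for $z\in Q$ and $c\in Q+iR$, let $z_j=c+\zeta^j(z-c)$. Fix $R>2$ so large that the mutual distances of $z_0,\dots,z_{n-1}$ always lie between $3$ and $3R$, and that $\operatorname{Im}z_j>\operatorname{Im}z+3$ for $1\leqslant j<n$. Enumerate the squares in order of increasing $|x|+4Ry$. Then the unit discs about $z_1,\dots,z_{n-1}$ meet only squares that come after $Q$. Choose $\eta>0$ with $42n^2\eta<|1-\zeta|^2$.

We cover the squares in turn. In the uncovered portion of the $s$th square $Q$, we pack finitely many regular $n$-gons, leaving a polygonal remainder of area less than $2^{-s}\eta$. We cut this remainder by a grid of small mesh $\delta$ into at most $\eta/\delta^2$ cells. Each cell, together with its $n-1$ rotated copies about a point $c\in Q+iR$, will form a tile. These copies lie in later squares, so we need only keep them away from the copies made before.

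The copies made for the previous squares have total area less than $n\eta$, so their $2\delta$-neighborhood has area less than $2n\eta$ if $\delta$ is small. The $2\delta$-neighborhood of each copy made for the present square has area less than $40\delta^2$. All these neighborhoods together thus have area less than $42n\eta$. Let $z$ be a point of the next cell. For $1\leqslant j<n$, the map $c\mapsto z_j$ multiplies areas by $|1-\zeta^j|^2\geqslant|1-\zeta|^2$. By the choice of $\eta$, some $c\in Q+iR$ puts all of $z_1,\dots,z_{n-1}$ outside these neighborhoods, and then the new tile overlaps no earlier one. Each square gives rise to finitely many tiles, all of which meet it and have bounded diameter, so the resulting family is locally finite.
\end{proof}

\end{document}
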